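\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\un}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
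\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hcurl}{\mathbf{H}(\mathbf{curl},B)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Existence, completeness, and asymptotics of electromagnetic Stekloff eigenvalues without a trace class modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Electromagnetic Stekloff eigenvalues have been proposed as target signatures for nondestructive testing. For absorbing media, their existence has so far been obtained after inserting a smoothing operator or a projection into the boundary condition. We treat the original problem together with all of these modifications, on a Lipschitz domain, at every wave number, and for every passive medium with bounded measurable anisotropic permittivity and permeability. First, we prove that infinitely many eigenvalues exist, determine the exact order of their counting functions, and show that the traces of the generalized eigenfunctions are complete, up to a finite defect at interior resonances. The original problem has one sequence of eigenvalues tending to infinity and another tending to zero. Second, we prove a Weyl law for each sequence when the relevant coefficient has a constant boundary value, and we show that such a law can fail otherwise. For the modified problems on a smooth domain we also obtain the optimal remainder.
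\end{abstract}

\section{Introduction} \label{sec_intro}

One way to test a material without damaging it is to illuminate it with time-harmonic waves, extract a list of eigenvalues from the scattered field, and compare this list with that of a reference sample. Such a test presupposes that the list is not empty. For an absorbing material this is far from obvious, because the underlying eigenvalue problem is not self-adjoint.

We study this question for the problem of Cama\~no, Lackner, and Monk \cite{clm}, which for a medium with permittivity $\epsilon$ and permeability $\mu$ reads
\begin{subequations} \label{stek}
\begin{align}
\curl\mu^{-1}\curl\bw - k^2\epsilon\bw &= \mathbf{0} \text{ in } B, \label{stek1}\\
\un\times\mu^{-1}\curl\bw - \lambda\cS\bw_T &= \mathbf{0} \text{ on } \partial B. \label{stek2}
\end{align}
\end{subequations}
The original choice is $\cS=I$. It does not lead to a compact operator, and for this reason $I$ was replaced in \cite{clm} by the projection $\cS_0$ onto surface curls, for which infinitely many eigenvalues were found when $\epsilon$ is real. Cogar \cite{cogar} introduced the smoothing operators $\cS_\delta$, $\delta\ge0$, and proved that infinitely many eigenvalues exist for complex $\epsilon$ if $\delta>1$. His theorem assumes that $\partial B$ is smooth, $\mu=1$, $\epsilon$ is piecewise $W^{1,\infty}$, and $k$ is not an interior resonance. Halla \cite{halla3} then removed the smoothing: he proved existence for $\cS_0$ and absorbing media with piecewise $W^{1,\infty}$ coefficients on Lipschitz domains. For $\cS=I$, he showed in \cite{halla1} that eigenvalues accumulate at both $0$ and $\infty$ if the coefficients are real and equal to the identity near $\partial B$, the domain satisfies a shift theorem, unique continuation holds, and $k$ avoids a countable set. We know of no existence theorem for $\cS=I$ in a general absorbing medium, and of no Weyl law for any version of \eqref{stek} on Lipschitz domains.

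We show that neither the smoothing nor the projection is needed. Let $\partial B$ be Lipschitz and connected, let $k>0$ be arbitrary, and let $\epsilon$ and $\mu$ be any passive matrix coefficients in $L^\infty(B)$, both of which may be absorbing up to the boundary. For $\cS=I$ we prove that each of the annuli $1\le\abs{\lambda}\le t$ and $1/t\le\abs{\lambda}<1$ contains a number of eigenvalues of exact order $t^2$. For $\cS_\delta$ with any $\delta\ge0$ the first annulus contains a number of exact order $t^{2/(1+2\delta)}$. In each case we also prove completeness (Theorem \ref{thm:main}). If $\mu=1$ near the boundary, then, whatever $\epsilon$ is, the large eigenvalues satisfy
\begin{equation*}
\lambda_m\sim-\left(\frac{4\pi m}{\abs{\partial B}}\right)^{\frac12+\delta} \quad\text{as } m\to\infty,
\end{equation*}
with $\delta=0$ for $\cS=I$, and there is a dual formula for the small eigenvalues (Theorem \ref{thm:weyl}). Under the hypotheses of \cite{cogar} we obtain the optimal remainder for every $\delta\ge0$ (Theorem \ref{thm:remainder}).

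Several of our tools have precedents. Block decompositions of \eqref{stek} were used in \cite{halla1,halla2}, and our treatment of resonances is in the spirit of \cite{aeks}. The comparison of the Dirichlet-to-Neumann map with the boundary Laplacian by a Rellich identity goes back to H\"ormander for smooth boundaries (cf. \cite{gklp}), and the Weyl law for the scalar self-adjoint Stekloff problem on Lipschitz domains is due to Rozenblum \cite{rozenblum}. Completeness and asymptotics for weak perturbations of compact self-adjoint operators are theorems of Keldysh (cf. \cite{gk}), and two-sided eigenvalue bounds for sectorial operators appear in \cite{am,boimatov}. Since our operator is not compact when $\cS=I$, we prove the counting results we need directly, by means of Harnack's inequality.

The paper is organized as follows. Section \ref{sec_problem} fixes the hypotheses and the weak formulation. In Section \ref{sec_properties} we reduce the problem to an operator pencil and record a duality between its small and large eigenvalues. In Section \ref{sec_boundary} we compute the spectral asymptotics of the self-adjoint boundary operator that appears in this pencil. The two main results are proved in Section \ref{sec_existence}, and Section \ref{sec_sharp} contains the remainder estimate and the examples. Section \ref{sec_conclusion} lists the questions that we leave open.

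\section{The eigenvalue problem} \label{sec_problem}

Let $B\subset\mathbb{R}^3$ be a bounded Lipschitz domain with connected boundary $\Gamma:=\partial B$ and outward unit normal $\un$, and let $k>0$. Subscripts $B$ and $\Gamma$ indicate $L^2$ inner products and norms, and $\bu_T:=(\un\times\bu)\times\un$. We write $f\asymp g$ if $f/g$ lies between two positive constants, for large $t$ when $f$ and $g$ are functions of $t$. Singular values are denoted by $s_m(\cdot)$, and generalized eigenvectors are called root vectors.

We assume only that the medium is \emph{passive}: $\epsilon,\mu\in L^\infty(B;\mathbb{C}^{3\times3})$, and for some $c>0$
\begin{equation*}
\Re(\epsilon\bxi\cdot\overline{\bxi})\ge c\abs{\bxi}^2, \qquad \Im(\epsilon\bxi\cdot\overline{\bxi})\ge0 \qquad\forall\bxi\in\mathbb{C}^3, \text{ a.e. in } B,
\end{equation*}
with the same inequalities for $\mu$. Since $\mu$ is bounded, there are $c'>0$ and $\theta\in[0,\frac\pi4)$ such that
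\begin{equation} \label{sector}
\Re(\mu^{-1}\bxi\cdot\overline{\bxi})\ge c'\abs{\bxi}^2, \qquad -2\theta\le\arg(\mu^{-1}\bxi\cdot\overline{\bxi})\le0.
\end{equation}
If $\mu$ is Hermitian we take $\theta=0$.

A subscript $*$ denotes functions on $\Gamma$ with mean zero. Let $L$ be the square root of the nonnegative Laplace-Beltrami operator on $L^2_*(\Gamma)$, so that $\norm{Lf}_\Gamma=\norm{\nabla_\Gamma f}_\Gamma$ and $\norm{L^sf}_\Gamma$ is an equivalent norm on $H_*^s(\Gamma)$ for $\abs{s}\le1$. Its orthonormal eigenfunctions $Y_m$ have eigenvalues $0<\ell_1\le\ell_2\le\cdots$, and Weyl's law for measurable metrics (cf. \cite{bnr,bs}) states that
\begin{equation} \label{weylLB}
\ell_m^2\sim 4\pi m/\abs{\Gamma}.
\end{equation}
We use the following facts about tangential fields (cf. \cite{bcs}, and \cite{teleman} for surfaces of positive genus). The spaces $\nabla_\Gamma H^1(\Gamma)$ and $\curl_\Gamma H^1(\Gamma)$ are closed and mutually orthogonal in $\bL^2_t(\Gamma)$, and their sum has finite codimension. For $\bu\in\Hcurl$, the scalar surface curl of $\bu_T$ is $\un\cdot\curl\bu\in H_*^{-1/2}(\Gamma)$. If $\cH$ denotes harmonic extension to $B$, then $(\nabla\cH f)_T=\nabla_\Gamma f$.

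In this notation the operator of \cite{cogar} is
\begin{equation*}
\cS_\delta\bu_T=\curl_\Gamma L^{-2-2\delta}(\un\cdot\curl\bu),
\end{equation*}
and $\cS_0$ acts on $\bL_t^2(\Gamma)$ as the orthogonal projection onto $\curl_\Gamma H^1(\Gamma)$. We allow any $\delta>-\frac12$. To treat all versions of \eqref{stek} together, we define Hilbert spaces $\bX,\bY$ and a bounded operator $\gamma:\bX\to\bY$ by
\begin{align*}
\cS=\cS_\delta:&\quad \bX:=\Hcurl, && \bY:=\curl_\Gamma H^1(\Gamma), && \gamma\bu:=\cS_{\delta/2}\bu_T,\\
\cS=I:&\quad \bX:=\{\bu\in\Hcurl\mid\bu_T\in\bL_t^2(\Gamma)\}, && \bY:=\bL^2_t(\Gamma), && \gamma\bu:=\bu_T.
\end{align*}
In the second case $\bX$ carries the graph norm, and we set $\delta:=0$ in all formulas. In both cases $\gamma$ has dense range. We put
\begin{equation} \label{defp}
p:=\frac{2}{1+2\delta} \qquad\text{and assume that}\qquad p\,\theta<\frac\pi2.
\end{equation}
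This inequality is automatic for $\cS=I$ and for every $\delta\ge0$. If $\mu$ is Hermitian, it holds for every $\delta>-\frac12$.

With $a(\bu,\bv):=(\mu^{-1}\curl\bu,\curl\bv)_B-k^2(\epsilon\bu,\bv)_B$, the weak form of \eqref{stek} with a right-hand side $\bh\in\bY$ in \eqref{stek2} is to find $\bw\in\bX$ such that
\begin{equation} \label{weak}
a(\bw,\bv)+\lambda(\gamma\bw,\gamma\bv)_\Gamma=-(\bh,\gamma\bv)_\Gamma \quad\forall\bv\in\bX.
\end{equation}
We call $\lambda$ an \emph{eigenvalue} if \eqref{weak} with $\bh=\mathbf{0}$ has a solution with $\gamma\bw\ne\mathbf{0}$. This convention discards only fields that solve the homogeneous problem for all $\lambda$ at once. Passivity gives $\Im a(\bv,\bv)\le0$ on $\bX$, so every eigenvalue satisfies $\Im\lambda\ge0$.

\section{Properties of the eigenvalue problem} \label{sec_properties}

We begin with a decomposition of $\bX$ that does not involve the coefficients. Let
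\begin{equation*}
\bD:=\{\bb\in\bL^2(B)\mid\div\bb=0\},\qquad \bZ:=\{\bu\in\bX\mid\curl\bu=\mathbf{0}\},
\end{equation*}
and let $\bX_0:=\ker\gamma$ and $\bY_0:=\gamma\bZ$. If $\cS=\cS_\delta$, then $\bY_0=\{\mathbf{0}\}$. If $\cS=I$, then $\bY_0$ contains $\nabla_\Gamma H^1(\Gamma)$ and is orthogonal to $\curl_\Gamma H^1(\Gamma)$, so it is the sum of $\nabla_\Gamma H^1(\Gamma)$ and a finite-dimensional space. Thus $\bY_0$ is closed, and we denote the orthogonal projection onto it by $\pi_0$.

\begin{lemma} \label{lem:PQ}
There are bounded operators $P:\bD\to\bX$ and $Q:\bY_0\to\bZ$, both compact as maps into $\bL^2(B)$, such that $\curl P\bb=\bb$, $\pi_0\gamma P\bb=\mathbf{0}$, and $\gamma Q\by=\by$. The operator $G:=\gamma P$ satisfies
\begin{equation} \label{gammasplit}
\gamma\bu=G\curl\bu+\pi_0\gamma\bu \quad\forall\bu\in\bX.
\end{equation}
It differs from the compact operator $\bb\mapsto\curl_\Gamma L^{-2-\delta}(\un\cdot\bb)$ by an operator of finite rank, which is zero if $\cS=\cS_\delta$.
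\end{lemma}

\begin{proof}
For $\cS=I$ we set $Q\nabla_\Gamma f:=\nabla\cH f$ and extend $Q$ to a finite-dimensional complement as a right inverse of $\gamma$. It is compact into $\bL^2(B)$ because $H^1(\Gamma)$ is compactly embedded in $H^{1/2}(\Gamma)$. For $\cS=\cS_\delta$ we have $Q=0$.

As $\Gamma$ is connected, $\curl$ has a bounded right inverse $P_0:\bD\to\mathbf{H}^1(B)$ (cf. \cite[Section 3]{abdg}). The operator $P:=P_0-Q\pi_0\gamma P_0$ has the stated properties, and \eqref{gammasplit} holds because $\bu-P\curl\bu\in\bZ$. Finally, $G=(I-\pi_0)\gamma P_0$, and for $\cS=I$ the projections $I-\pi_0$ and $\cS_0$ differ by finite rank. Compactness follows from that of $L^{-1-\delta}:H_*^{-1/2}(\Gamma)\to L^2_*(\Gamma)$.
\end{proof}

Let $\bD_1:=\bD\ominus\ker G$, and write $\curl\bu=\bb_0(\bu)+\bb_1(\bu)$ with $\bb_0(\bu)\in\ker G$ and $\bb_1(\bu)\in\bD_1$. The bounded map
\begin{equation*}
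j:\bX\to\bD_1\oplus\bY_0,\qquad j\bu:=(\bb_1(\bu),\pi_0\gamma\bu),
\end{equation*}
has kernel $\bX_0$ by \eqref{gammasplit}, and it is onto since $j(P\bb+Q\by)=(\bb,\by)$. We next introduce the spaces of solutions
\begin{equation*}
\bW:=\{\bu\in\bX\mid a(\bu,\bv)=0\ \ \forall\bv\in\bX_0\},\qquad \bW_0:=\bW\cap\bX_0,\qquad \bU:=\bW\ominus\bW_0.
\end{equation*}
We call $k$ an \emph{interior resonance} if $\bW_0\ne\{\mathbf{0}\}$. For $\cS=\cS_\delta$ and $\mu=1$ this case is ruled out by \cite[Assumption 3.6]{cogar}, but we do not exclude it.

\begin{lemma} \label{lem:W}
The embedding of $\bW$ into $\bL^2(B)$ is compact, and
\begin{equation} \label{b0}
\norm{\bb_0(\bu)}_B\le C\left(\norm{(\mu^{-1}-\alpha I)\bb_1(\bu)}_B+\norm{\bu}_B\right)\quad\forall\bu\in\bW,\ \alpha\in\mathbb{C}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\bu\in\bW$, let $\bu':=P\curl\bu+Q\pi_0\gamma\bu$. Then $\bu-\bu'\in\bZ\cap\bX_0$, and testing with this field gives $(\epsilon\bu,\bu)_B=(\epsilon\bu,\bu')_B$. Hence $\norm{\bu}_B\le C\norm{\bu'}_B$, and compactness follows from Lemma \ref{lem:PQ}. Testing with $P\bb_0\in\bX_0$ and using $\bb_1\perp\bb_0$ gives
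\begin{equation*}
(\mu^{-1}\bb_0,\bb_0)_B=k^2(\epsilon\bu,P\bb_0)_B-((\mu^{-1}-\alpha I)\bb_1,\bb_0)_B,
\end{equation*}
which implies \eqref{b0}.
\end{proof}

\begin{lemma} \label{lem:reduce}
The space $\bW_0$ is finite-dimensional. The map $j$ is an isomorphism of $\bU$ onto a closed subspace of $\bD_1\oplus\bY_0$ of codimension at most $\dim\bW_0$. Every solution of \eqref{weak} lies in $\bW$, and the components in $\bU$ of these solutions are exactly the fields $\bu\in\bU$ that satisfy \eqref{weak} for all $\bv\in\bU$.
\end{lemma}

\begin{proof}
The space $\bX_0$ is the topological direct sum of $P(\ker G)$ and $\bZ\cap\bX_0$, and on the second summand the norm of $\bX$ is that of $\bL^2(B)$. In this decomposition $a(P\bb+\bv,P\bb'+\bv')$ differs from $(\mu^{-1}\bb,\bb')_B-k^2(\epsilon\bv,\bv')_B$ by a compact form. Therefore $a$ defines a Fredholm operator of index zero on $\bX_0$, and its kernel is $\bW_0$.

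The nonnegative quadratic form $-\Im a(\bv,\bv)$ on $\bX$ vanishes on $\bW_0$. By the Cauchy-Schwarz inequality, $a(\bv,\bw_0)=\overline{a(\bw_0,\bv)}$ for all $\bv\in\bX$ and $\bw_0\in\bW_0$. Thus $\bW_0$ is contained in the kernel of the adjoint operator, and equals it because the index is zero. The Fredholm alternative now yields
\begin{equation} \label{UX0}
\bU+\bX_0=\bW+\bX_0=\{\bv\in\bX\mid a(\bw_0,\bv)=0\ \ \forall\bw_0\in\bW_0\}.
\end{equation}
This space is closed and has codimension at most $\dim\bW_0$. Since $\bU\cap\bX_0=\{\mathbf{0}\}$, the assertion about $j$ follows from the open mapping theorem.

A solution of \eqref{weak} clearly lies in $\bW$, and by \eqref{UX0} its component in $\bU$ satisfies \eqref{weak} for $\bv\in\bU$. Conversely, let $\bu\in\bU$ satisfy \eqref{weak} for $\bv\in\bU$. The functional $\bv\mapsto a(\bu,\bv)+(\lambda\gamma\bu+\bh,\gamma\bv)_\Gamma$ vanishes on the space \eqref{UX0}, so it equals $-a(\bw_0,\cdot)$ for some $\bw_0\in\bW_0$. Then $\bu+\bw_0$ solves \eqref{weak}.
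\end{proof}

We equip $\bU$ with the equivalent inner product $(\bu,\bv)_{\bU}:=(j\bu,j\bv)$ and denote by $\gamma_{\bU}$ the injective restriction of $\gamma$ to $\bU$. We define $A$ on $\bU$ by $(A\bu,\bv)_{\bU}=a(\bu,\bv)$, and we set $M:=\gamma_{\bU}^*\gamma_{\bU}$. By Lemma \ref{lem:reduce}, problem \eqref{weak} reduces to
\begin{equation*}
(A+\lambda M)\bu=-\gamma_{\bU}^*\bh.
\end{equation*}
Let $n(t)$ be the number of eigenvalues of $M$ in $[1/t,1/2)$. We say that $\mu$ has the \emph{boundary value} $\mu_\Gamma\in\mathbb{C}$ if the essential supremum of $\abs{\mu-\mu_\Gamma I}$ over $\{\operatorname{dist}(\cdot,\Gamma)<\eta\}$ tends to zero with $\eta$, and likewise for $\epsilon$.

\begin{proposition} \label{prop:pencil}
The operators $A$ and $M$ have the following properties.
\begin{enumerate}
\item[(a)] $M-M^2$ and $AM$ are compact, and $M$ is compact if $\cS=\cS_\delta$. The number of eigenvalues of $G^*G$ in $[1/t,\infty)$ is $n(t)+O(1)$.
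\item[(b)] $e^{i\theta}A+M=A_0+K$, where $K$ is compact, $\Re(A_0\bu,\bu)_{\bU}\ge c\norm{\bu}_{\bU}^2$ with $c>0$, and $\abs{\arg(A_0\bu,\bu)_{\bU}}\le\theta$.
\item[(c)] If $\mu$ has the boundary value $\mu_\Gamma$, then $\mu_\Gamma A+M-I$ is compact.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{gammasplit}, the map $j$ identifies $M$ with the compression of $\operatorname{diag}(G^*G,I)$ to a subspace of finite codimension. This is a self-adjoint perturbation of finite rank, which gives all the statements in (a) that do not involve $A$. It also shows that $\bu\mapsto\bb_1(M\bu)$ is compact. By Lemma \ref{lem:W}, $M$ is then compact as a map into $\Hcurl$, and so $AM$ is compact.

For (b) we take
\begin{equation*}
(A_0\bu,\bv)_{\bU}:=e^{i\theta}(\mu^{-1}\curl\bu,\curl\bv)_B+(\pi_0\gamma\bu,\pi_0\gamma\bv)_\Gamma.
\end{equation*}
The two bounds follow from \eqref{sector} and $\norm{\curl\bu}_B\ge\norm{\bb_1(\bu)}_B$. The remainder is compact by Lemmas \ref{lem:PQ} and \ref{lem:W}.

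For (c) we note that $\curl\bv\in\ker G$ for every smooth $\bv$ with compact support in $B$. The fields in $\bD_1$ are therefore curl-free as well as divergence-free, hence harmonic, and their restriction to any compact subset of $B$ is a compact operation in $\bL^2$. It follows that multiplication by $\mu^{-1}-\mu_\Gamma^{-1}I$ is compact from $\bD_1$ to $\bL^2(B)$. By \eqref{b0}, the map $\bu\mapsto\bb_0(\bu)$ is compact on $\bU$. Modulo compact forms, $\mu_\Gamma a(\bu,\bv)$ thus equals $(\bb_1(\bu),\bb_1(\bv))_B$, while $(\gamma\bu,\gamma\bv)_\Gamma$ equals $(\pi_0\gamma\bu,\pi_0\gamma\bv)_\Gamma$. The sum of these two forms is $(\bu,\bv)_{\bU}$.
\end{proof}

Whenever $A+sM$ is invertible we write $R_s:=(A+sM)^{-1}M$, so that
\begin{equation} \label{factor}
A+\lambda M=(A+sM)\bigl(I+(\lambda-s)R_s\bigr).
\end{equation}
The \emph{root vectors} and the \emph{multiplicity} of an eigenvalue $\lambda$ are by definition the root vectors and the algebraic multiplicity of the eigenvalue $(s-\lambda)^{-1}$ of $R_s$. By \eqref{factor}, any two of the operators $R_s$ are related by a M\"obius map fixing $0$, so these notions do not depend on $s$. We always count eigenvalues with multiplicity.

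From now on $z:=-ik$. By Proposition \ref{prop:pencil}(a), $M$ is a compact perturbation of an orthogonal projection, and $e^{i\theta}(A+zM)$ is a compact perturbation of $(e^{i\theta}A+M)(I+(e^{i\theta}z-1)M)$. Both factors are Fredholm of index zero. Since $\Im((A+zM)\bu,\bu)_{\bU}\le-k\norm{\gamma\bu}_\Gamma^2$, the operator $A+zM$ is invertible. We may therefore define the solution operator
\begin{equation*}
T:=-\gamma_{\bU}(A+zM)^{-1}\gamma_{\bU}^*:\bY\to\bY,
\end{equation*}
which maps $\bh$ to $\gamma\bw$ for any solution $\bw$ of \eqref{weak} with $\lambda=z$. The operators $T$ and $-R_z$ are products of the same two factors in opposite orders. Hence they have the same nonzero spectrum, and $\gamma$ maps the root vectors of an eigenvalue $\lambda$ bijectively onto the root vectors of $T$ at $(\lambda-z)^{-1}$. Moreover, by \eqref{UX0} and the density of $\gamma\bX$,
\begin{equation} \label{kerT}
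\ker T=(\gamma\bU)^\perp,\qquad \dim\ker T\le\dim\bW_0.
\end{equation}
The range of $T$ is orthogonal to $\ker T$, so all root vectors of $T$ at $0$ lie in $\ker T$.

The classical symmetry between the electric and magnetic fields takes the following form.

\begin{proposition} \label{prop:dual}
Let $\cS=I$, let $J\bh:=\un\times\bh$, and let $T'$ be the solution operator of the medium in which $\epsilon$ and $\mu$ are interchanged. Then
\begin{equation*}
J^{-1}T'J=-z^{-1}I-T.
\end{equation*}
In particular, $\lambda\mapsto-k^2/\lambda$ is a bijection between the nonzero eigenvalues of the two media, and it preserves multiplicities.
\end{proposition}

\begin{proof}
Fields that are smooth up to the boundary are dense in $\bX$ (cf. \cite{bbcd}). Hence $\bw\in\bX$ solves \eqref{weak} with $\lambda=z$ if and only if it satisfies \eqref{stek1} and $\un\times\mu^{-1}\curl\bw-z\bw_T=\bh$. For such a field let $\bw':=\mu^{-1}\curl\bw$. Then $\epsilon^{-1}\curl\bw'=k^2\bw$ and $\bw'_T=-J(\bh+zT\bh)$. Thus $\bw'\in\bX$ satisfies $\curl\epsilon^{-1}\curl\bw'=k^2\mu\bw'$ and, as $z^2=-k^2$,
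\begin{equation*}
\un\times\epsilon^{-1}\curl\bw'-z\bw'_T=k^2JT\bh+zJ\bh+z^2JT\bh=zJ\bh.
\end{equation*}
This means that $T'(zJ\bh)=-J(\bh+zT\bh)$. The last statement follows from the identity $-z^{-1}-(\lambda-z)^{-1}=(z^2/\lambda-z)^{-1}$.
\end{proof}

\section{Asymptotics of the boundary operator} \label{sec_boundary}

In this section we determine the growth of $n(t)$. The operator $G$ involves both $L$ and the Dirichlet-to-Neumann map $\Lambda f:=\partial_{\un}\cH f$. These operators do not commute, so their separate Weyl laws do not suffice, and we have to compare them directly.

We use two known results on Lipschitz domains. First, $\Lambda$ is a positive self-adjoint operator on $L_*^2(\Gamma)$ with domain $H^1_*(\Gamma)$, and
\begin{equation} \label{JK}
\norm{\Lambda f}_\Gamma\asymp\norm{Lf}_\Gamma,\qquad \lVert\Lambda^{1/2}f\rVert_\Gamma=\norm{\nabla\cH f}_B\asymp\lVert L^{1/2}f\rVert_\Gamma.
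\end{equation}
For $f\in H^1_*(\Gamma)$, the field $\nabla\cH f$ has a square integrable nontangential maximal function and the boundary values $\nabla_\Gamma f+\un\Lambda f$ (cf. \cite{jk,verchota}). Second, let $\cN\psi$ denote the boundary values of $\nabla\cH\Lambda^{-1}\psi$ for $\psi\in L_*^2(\Gamma)$, and set $\cN1:=\mathbf{0}$. By a theorem of Dahlberg and Kenig \cite{dk}, $\cN$ is bounded from $L^r(\Gamma)$ to $\bL^r(\Gamma)$ not only for $r=2$ but also for some $r>2$, which we fix.

Let $\phi_i$ be real orthonormal eigenfunctions of $\Lambda$ with nondecreasing eigenvalues $\sigma_i$. By \eqref{JK} and the min-max principle, $\sigma_i\asymp\ell_i\asymp i^{1/2}$.

\begin{lemma} \label{lem:rellich}
We have $\sum_{i\le m}\norm{(L-\Lambda)\phi_i}_\Gamma^2=o(m^2)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\bxi$ be a smooth real vector field on $\mathbb{R}^3$ with $\abs{\bxi}\le2$, and put $\chi:=\abs{\bxi-\un}$ on $\Gamma$. Only constants written $C_{\bxi}$ depend on $\bxi$. For real $f,f'\in H^1_*(\Gamma)$ with harmonic extensions $u,u'$, the divergence of
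\begin{equation*}
(\nabla u\cdot\nabla u')\bxi-(\bxi\cdot\nabla u)\nabla u'-(\bxi\cdot\nabla u')\nabla u
\end{equation*}
is bounded in modulus by $C_{\bxi}\abs{\nabla u}\abs{\nabla u'}$. If $\bxi$ is replaced by $\un$, the normal component of this field on $\Gamma$ becomes $\nabla_\Gamma f\cdot\nabla_\Gamma f'-\Lambda f\,\Lambda f'$. The divergence theorem, which applies by the maximal function bound, therefore gives
\begin{equation*}
\abs{(Lf,Lf')_\Gamma-(\Lambda f,\Lambda f')_\Gamma}\le3\int_\Gamma\chi\abs{\nabla u}\abs{\nabla u'}ds+C_{\bxi}\norm{\nabla u}_B\norm{\nabla u'}_B.
\end{equation*}
We take $f=\phi_i$. The left-hand side is then $\abs{((L-\sigma_i^2L^{-1})\phi_i,Lf')_\Gamma}$, and $\nabla u=\sigma_i\cN\phi_i$ on $\Gamma$. We take the supremum over $\norm{Lf'}_\Gamma=1$ and use $\abs{\ell-\sigma}\le\abs{\ell-\sigma^2/\ell}$ for $\ell,\sigma>0$ to obtain
\begin{equation} \label{quasi}
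\norm{(L-\Lambda)\phi_i}_\Gamma\le C\sigma_i\norm{\chi\cN\phi_i}_\Gamma+C_{\bxi}\sigma_i^{1/2}.
\end{equation}

In general $\chi$ cannot be made uniformly small. It can, however, be made small in $L^{r'}(\Gamma)$, where $1/r+1/r'=1/2$, and we now show that this suffices on average. For $0<\rho\le1$, let $\phi_i^\rho(x)$ be the mean of $\phi_i$ over $\{y\in\Gamma\mid\abs{x-y}<\rho\}$, a set of measure at least $c\rho^2$. The Cauchy-Schwarz and Bessel inequalities give, respectively,
\begin{equation*}
\norm{\phi_i-\phi_i^\rho}_\Gamma^2\le C\rho\int_\Gamma\int_\Gamma\frac{\abs{\phi_i(x)-\phi_i(y)}^2}{\abs{x-y}^3}\,ds\,ds\le C\rho\sigma_i,
\qquad \sum_i\abs{\phi_i^\rho(x)}^2\le C\rho^{-2}.
\end{equation*}
By the Marcinkiewicz-Zygmund theorem, a bounded linear operator on $L^r$ is also bounded on $\ell^2$-valued $L^r$ functions (cf. \cite{grafakos}). Hence $(\sum_{i\le m}\abs{\cN\phi_i^\rho}^2)^{1/2}$ has norm at most $C/\rho$ in $L^r(\Gamma)$. We write $\phi_i=(\phi_i-\phi_i^\rho)+\phi_i^\rho$, and we use $\chi\le3$ for the first part and H\"older's inequality for the second. This yields
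\begin{equation*}
\sum_{i\le m}\norm{\chi\cN\phi_i}_\Gamma^2\le Cm\rho\sigma_m+C\rho^{-2}\norm{\chi}_{L^{r'}(\Gamma)}^2.
\end{equation*}
With $\rho=\eta m^{-1/2}$ and $0<\eta<1$, it follows from \eqref{quasi} that
\begin{equation*}
\limsup_{m\to\infty}\,m^{-2}\sum_{i\le m}\norm{(L-\Lambda)\phi_i}_\Gamma^2\le C\left(\eta+\eta^{-2}\norm{\chi}^2_{L^{r'}(\Gamma)}\right).
\end{equation*}
We let $\bxi\to\un$ in $\bL^{r'}(\Gamma)$ and then $\eta\to0$.
\end{proof}

\begin{proposition} \label{prop:n}
We have $n(t)\sim\dfrac{\abs{\Gamma}}{4\pi}\,t^p$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\beta:=\frac12+\delta=1/p$. By Proposition \ref{prop:pencil}(a), Lemma \ref{lem:PQ}, and \eqref{weylLB}, it suffices to show that the squared singular values of $\bb\mapsto L^{-1-\delta}(\un\cdot\bb)$ on $\bD$ are asymptotic to $\ell_m^{-2\beta}$. The orthogonal complement of the kernel of this operator consists of the gradients of harmonic functions in $H^1(B)$, and $\psi\mapsto\nabla\cH\Lambda^{-1/2}\psi$ maps $L^2_*(\Gamma)$ unitarily onto it. The squared singular values are therefore the eigenvalues of
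\begin{equation*}
L^{-1-\delta}\Lambda L^{-1-\delta}=L^{-2\beta}+\Xi,\qquad \Xi:=L^{-\beta}\bigl[L^{-1/2}(\Lambda-L)L^{-1/2}\bigr]L^{-\beta},
\end{equation*}
where the operator in brackets is bounded by \eqref{JK}. By Ky Fan's theorem (cf. \cite[Chapter II]{gk}), it remains to prove that $s_m(\Xi)=o(m^{-\beta})$.

Let $\cP_m$ and $\cQ_m$ be the orthogonal projections onto the spans of $Y_1,\dots,Y_m$ and of $\phi_1,\dots,\phi_m$, and let $\kappa\ge2$ be an integer. From \eqref{JK} we have $\norm{(\Lambda-L)\cP_m}\le C\ell_m$ and $\norm{(I-\cQ_{\kappa m})\cP_m}\le C\ell_m/\sigma_{\kappa m}$. Lemma \ref{lem:rellich} then gives the Hilbert-Schmidt bound
\begin{align*}
\norm{\cP_m(\Lambda-L)\cP_m}_{\rm HS}&\le\norm{(\Lambda-L)\cQ_{\kappa m}}_{\rm HS}+m^{1/2}\norm{(\Lambda-L)\cP_m}\norm{(I-\cQ_{\kappa m})\cP_m}\\
&\le o(m)+C\kappa^{-1/2}m.
\end{align*}
As $\kappa$ is arbitrary, the left-hand side is $o(m)$.

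Now put $\cP':=\cP_{\kappa m}-\cP_m$. The operator $(I-\cP_m)\Xi(I-\cP_m)$ differs from $\Xi$ by an operator of rank at most $2m$, and from $\cP'\Xi\cP'$ by an operator of norm at most $C(\ell_m\ell_{\kappa m})^{-\beta}$. Consequently,
\begin{align*}
s_{3m}(\Xi)&\le m^{-1/2}\ell_m^{-2\beta-1}\norm{\cP_{\kappa m}(\Lambda-L)\cP_{\kappa m}}_{\rm HS}+C(\ell_m\ell_{\kappa m})^{-\beta}\\
&\le\bigl(o(1)+C\kappa^{-\beta/2}\bigr)m^{-\beta}.
\end{align*}
Letting $m\to\infty$ and then $\kappa\to\infty$ completes the proof.
\end{proof}

\section{Existence and asymptotics of the eigenvalues} \label{sec_existence}

\subsection{A class of operator pencils} \label{subsec_abstract}

In this subsection $A$ and $M$ are any bounded operators on a Hilbert space $U$ such that $M$ is nonnegative and injective and the following conditions hold for some $p>0$ and $\theta\in[0,\frac\pi2)$ with $p\,\theta<\frac\pi2$.
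\begin{enumerate}
\item[(H1)] $M-M^2$ and $AM$ are compact.
\item[(H2)] $A+M=A_0+K$ with $K$ compact, $\Re(A_0u,u)\ge c\norm{u}^2$, and $\abs{\arg(A_0u,u)}\le\theta$.
\item[(H3)] The number $n(t)$ of eigenvalues of $M$ in $[1/t,1/2)$ satisfies $n(t)\asymp t^p$.
\end{enumerate}
Root vectors and multiplicities of $A+\lambda M$ are defined through \eqref{factor}. We join this pencil to a self-adjoint one by the holomorphic family
\begin{equation*}
A(\omega):=(1-\omega)(I-M)+\omega A.
\end{equation*}
Then $A(\omega)M$ is compact, and $A(\omega)+M=A_0(\omega)+\omega K$ with $A_0(\omega):=(1-\omega)I+\omega A_0$. We fix $q>p$ and $\theta<\theta_1<\theta_2<\frac\pi2$ with $q\theta_2<\frac\pi2$. There is a connected open neighborhood $\Omega\subset\mathbb{C}$ of $[0,1]$ on which $A_0(\omega)$ satisfies the bounds in (H2) uniformly, with $\theta_1$ in place of $\theta$. If $A_0=I$, we take $\Omega=\mathbb{C}$, and $\theta_2$ may be arbitrarily small.

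\begin{lemma} \label{lem:sector}
For every bounded set $\Omega'\subset\Omega$ there are constants $s\ge1$ and $C$ such that $A(\omega)+\lambda M$ has an inverse of norm at most $C$ whenever $\omega\in\Omega'$, $\abs{\lambda}\ge s$, and $\abs{\arg(-\lambda)}\ge\theta_2$.
\end{lemma}

\begin{proof}
The angle between $(A_0(\omega)u,u)$ and $\lambda(Mu,u)$ is at most $\pi-(\theta_2-\theta_1)$, and hence
\begin{equation*}
\abs{((A_0(\omega)+\lambda M)u,u)}\ge c_1\bigl(\norm{u}^2+\abs{\lambda}(Mu,u)\bigr)
\end{equation*}
with $c_1>0$. Since $K$ is compact and $M$ is injective, for each $\eta>0$ there is $C_\eta$ with $\abs{(Ku,u)}\le\eta\norm{u}^2+C_\eta(Mu,u)$. For small $\eta$ and large $\abs{\lambda}$, the term $\omega K-M$ can thus be absorbed, which gives $\abs{((A(\omega)+\lambda M)u,u)}\ge\frac12c_1\norm{u}^2$. The Lax-Milgram lemma now applies.
\end{proof}

\begin{lemma} \label{lem:riesz}
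For $\omega\in\Omega$, the nonzero eigenvalues of $A(\omega)+\lambda M$ have finite multiplicity and can accumulate only at $0$ and $\infty$. Each $\omega_0\in\Omega$ is the center of an open disc $\mathcal{O}\subset\Omega$ for which there are $s\ge1$, $\rho>0$, and $C$ such that the following statements hold for all $\omega\in\mathcal{O}$.
\begin{enumerate}
\item[(a)] The circle $\abs{\zeta}=\rho$ avoids the spectrum of $R(\omega):=(A(\omega)+sM)^{-1}M$.
\item[(b)] Eigenvalues with $\abs{s-\lambda}>1/\rho$ satisfy $\abs{\lambda}>s$ and $\abs{\arg(-\lambda)}<\theta_2$.
\item[(c)] If $E(\omega)$ is the Riesz projection of $R(\omega)$ for $\abs{\zeta}<\rho$, then $F(\omega):=E(\omega)R(\omega)$ is holomorphic in $\omega$ and $s_m(F(\omega))\le Cm^{-1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $s$ from Lemma \ref{lem:sector} for a disc about $\omega_0$, and we let $\Pi$ be the spectral projection of $M$ for $[0,\frac12)$. By (H1) the operator $M-(I-\Pi)$ is compact, and so is
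\begin{equation*}
sR(\omega)-M=(A(\omega)+sM)^{-1}\bigl(s(M-M^2)-A(\omega)M\bigr).
\end{equation*}
Thus $R(\omega)$ is a compact perturbation of $s^{-1}(I-\Pi)$. Its spectrum outside $\{0,1/s\}$ therefore consists of isolated eigenvalues of finite multiplicity, which proves the first claim. We choose $\rho<1/(2s)$ such that (a) holds at $\omega_0$. It then holds on a smaller disc, and (b) follows from Lemma \ref{lem:sector}.

The resolvents of $R(\omega)$ and $s^{-1}(I-\Pi)$ differ by a compact operator, so $E(\omega)-\Pi$ is compact, and hence so is $E(\omega)(I-\Pi)$. After shrinking the disc we may write $E(\omega)(I-\Pi)=K_0+K_1(\omega)$, where $K_0$ is a fixed operator of finite rank and $\norm{K_1(\omega)}\le\frac12$. From $F=FE$ we obtain $F=F\Pi+FK_0+FK_1$, that is,
\begin{equation*}
F=\bigl(E(A(\omega)+sM)^{-1}M\Pi+FK_0\bigr)(I-K_1)^{-1}.
\end{equation*}
Since $s_m(M\Pi)\le Cm^{-1/p}$ by (H3), this proves (c).
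\end{proof}

For completeness of the root vectors we use the following theorem (cf. \cite[Theorem XI.9.29]{ds}).

\begin{theorem} \label{thm:DS}
Let $F$ be a compact operator on a Hilbert space with $\sum_ms_m(F)^q<\infty$. Suppose that finitely many rays from the origin divide the plane into angles smaller than $\pi/q$, and that $\norm{(\zeta-F)^{-1}}=O(\abs{\zeta}^{-1})$ as $\zeta\to0$ along each ray. Then the closed span of the root vectors of $F$ contains the range of $F$.
\end{theorem}

\begin{proposition} \label{prop:complete}
Let $A+s'M$ be invertible. The range of the Riesz projection of $R_{s'}$ for any sufficiently small circle about $0$ that avoids its spectrum lies in the closed span of the root vectors of $A+\lambda M$.
\end{proposition}

\begin{proof}
Let $R=R(1)$ and $E=E(1)$ be given by Lemma \ref{lem:riesz} with $\omega_0=1$. As $R_{s'}$ and $R$ are related by a M\"obius map fixing $0$, the range in question lies in $EU$. For $\zeta=(s-\lambda)^{-1}$, formula \eqref{factor} gives
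\begin{equation*}
(\zeta-R)^{-1}=\zeta^{-1}(A+\lambda M)^{-1}(A+sM).
\end{equation*}
By Lemma \ref{lem:sector} this is $O(\abs{\zeta}^{-1})$ as $\zeta\to0$ along each ray with $\abs{\arg\zeta}>\theta_2$. Since $2\theta_2<\pi/q$, Theorem \ref{thm:DS} applies to the injective operator $R|_{EU}$.

It remains to see that $R(EU)$ is dense in $EU$. For $u\in EU$ the vectors $u_\zeta:=\zeta(\zeta-R)^{-1}u$ stay bounded as $\zeta\to0^-$, and $Ru_\zeta=\zeta(u_\zeta-u)\to0$. Injectivity of $R$ forces $u_\zeta\rightharpoonup0$. Hence $u$ is the weak limit of $u-u_\zeta\in R(EU)$.
\end{proof}

We turn to the number $N(t)$ of eigenvalues of $A+\lambda M$ with $1\le\abs{\lambda}\le t$. The point of the next proof is that a smoothed count of the eigenvalues is a nonnegative harmonic function of $\omega$.

\begin{proposition} \label{prop:count}
We have $N(t)\asymp t^p$. If $A_0=I$ and $n(t)\sim c_0t^p$, then $N(t)\sim c_0t^p$, and $\arg(-\lambda)\to0$ as $\lambda\to\infty$ through the eigenvalues.
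\end{proposition}

\begin{proof}
Let $\mathcal{O}$ be a disc as in Lemma \ref{lem:riesz}, and let $\sum'$ denote summation over the eigenvalues of $A(\omega)+\lambda M$ with $\abs{s-\lambda}>1/\rho$. The corresponding numbers $(s-\lambda)^{-1}$ are the nonzero eigenvalues of $F(\omega)$. By Weyl's inequality between eigenvalues and singular values (cf. \cite{gk}), $\sum'\abs{\lambda}^{-q}$ is bounded on $\mathcal{O}$. For $\tau>0$ we may thus define
\begin{equation*}
\Phi_\tau(\omega):=\tau^{q-p}\sum_{\abs{\lambda}\ge1}(\tau+\abs{\lambda})^{-q}\ \text{ on }\Omega,\qquad
H_\tau(\omega):=\tau^{q-p}\Re{\sum}'(\tau-\lambda)^{-q}\ \text{ on }\mathcal{O}.
\end{equation*}

We first show that $H_\tau$ is harmonic. Fix an integer $d>q$. For $x>0$ the operator $I+(x-s)F(\omega)$ is invertible by Lemma \ref{lem:riesz}(b), and Lidski's trace formula (cf. \cite{gk}) gives
\begin{equation*}
{\sum}'(x-\lambda)^{-d}=\operatorname{tr}\Bigl(\bigl[F(\omega)(I+(x-s)F(\omega))^{-1}\bigr]^d\Bigr).
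\end{equation*}
The operator under the trace is holomorphic in $\omega$ and locally bounded in trace norm, so this sum is holomorphic. Next,
\begin{equation*}
(\tau-\lambda)^{-q}=c_{d,q}\int_0^\infty x^{d-q-1}(\tau+x-\lambda)^{-d}\,dx.
\end{equation*}
As $\Re\lambda<0$, we have $\abs{\tau+x-\lambda}\ge(x+\abs{\lambda})/\sqrt2$, so the sum of the integrals of the absolute values is at most $C\sum'\abs{\lambda}^{-q}$. By the theorems of Fubini and Morera, $\sum'(\tau-\lambda)^{-q}$ is holomorphic on $\mathcal{O}$.

Each term of this sum satisfies $\abs{\arg(\tau-\lambda)}<\theta_2$, and hence
\begin{equation*}
\cos(q\theta_2)\,(\tau+\abs{\lambda})^{-q}\le\Re(\tau-\lambda)^{-q}\le2^{q/2}(\tau+\abs{\lambda})^{-q}.
\end{equation*}
For fixed $\omega$, only finitely many eigenvalues enter $\Phi_\tau$ but not $H_\tau$, and they contribute $O(\tau^{-p})$. Thus $H_\tau\ge0$, and $H_\tau(\omega)$ is comparable to $\Phi_\tau(\omega)$ up to an error that tends to zero as $\tau\to\infty$. Harnack's inequality compares the values of $H_\tau$ at two points of $\mathcal{O}$ with constants independent of $\tau$. Therefore the property
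\begin{equation} \label{twosided}
0<\liminf_{\tau\to\infty}\Phi_\tau(\omega)\le\limsup_{\tau\to\infty}\Phi_\tau(\omega)<\infty
\end{equation}
holds either everywhere or nowhere in $\mathcal{O}$. At $\omega=0$ the pencil is $I-(1-\lambda)M$, and its counting function is $n(t+1)+O(1)$, so \eqref{twosided} holds there by (H3). Since $\Omega$ is connected, \eqref{twosided} holds throughout $\Omega$.

At $\omega=1$ we obtain $N(t)\le2^qt^p\Phi_t(1)\le Ct^p$. For $\kappa>1$ and large $\tau$ it follows that
\begin{equation*}
c\tau^p\le N(\kappa\tau)+\sum_{\abs{\lambda}>\kappa\tau}(\tau/\abs{\lambda})^q\le N(\kappa\tau)+C\kappa^{p-q}\tau^p,
\end{equation*}
and a large fixed $\kappa$ gives the lower bound for $N$.

Now let $A_0=I$, so that $\Omega=\mathbb{C}$. Lemma \ref{lem:sector} holds for every $\theta_2>0$, so for each $\omega$ the large eigenvalues satisfy $\arg(-\lambda)\to0$. Together with \eqref{twosided}, this gives $H_\tau(\omega)-\Phi_\tau(\omega)\to0$ for each $\omega\in\mathcal{O}$. We cover $\mathbb{C}$ by countably many discs $\mathcal{O}$. By Harnack's compactness theorem and a diagonal argument, every sequence $\tau\to\infty$ has a subsequence along which $\Phi_\tau$ converges pointwise to a nonnegative harmonic function on $\mathbb{C}$. Such a function is constant, and therefore $\Phi_\tau(1)-\Phi_\tau(0)\to0$.

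Karamata's theorem for Stieltjes transforms (cf. \cite[Theorem 1.7.4]{bgt}) states that a counting function is asymptotic to $c_0t^p$ if and only if the associated quantity $\Phi_\tau$ tends to $c_0p\int_0^\infty t^{p-1}(1+t)^{-q}dt$. We apply it first at $\omega=0$ and then at $\omega=1$.
\end{proof}

\subsection{Application to Stekloff eigenvalues} \label{subsec_main}

We return to \eqref{stek}. Let $N_\infty(t)$ and $N_0(t)$ be the numbers of eigenvalues with $1\le\abs{\lambda}\le t$ and with $1/t\le\abs{\lambda}<1$, respectively. We can now prove our first main result.

\begin{theorem} \label{thm:main}
Let $B$ be a bounded Lipschitz domain with connected boundary, let $k>0$, and let the medium be passive. Let $\cS=I$, or let $\cS=\cS_\delta$ with any $\delta\ge0$ (more generally, with any $\delta>-\frac12$ satisfying \eqref{defp}).
\begin{enumerate}
\item[(i)] There are infinitely many eigenvalues, each has finite multiplicity, and $N_\infty(t)\asymp t^{2/(1+2\delta)}$.
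\item[(ii)] If $\cS=\cS_\delta$, the eigenvalues have no finite accumulation point. If $\cS=I$, their only finite accumulation point is $0$, and $N_0(t)\asymp t^2$.
\item[(iii)] The closed span of the traces $\gamma\bu$ of the root vectors is $(\ker T)^\perp$. It has codimension at most $\dim\bW_0<\infty$ in $\bY$, and it is all of $\bY$ if $k$ is not an interior resonance.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:pencil} and \ref{prop:n}, the pair $(e^{i\theta}A,M)$ satisfies (H1)--(H3). Its eigenvalues are those of \eqref{stek} multiplied by $e^{i\theta}$, with the same root vectors. Lemma \ref{lem:riesz} and Proposition \ref{prop:count} give (i) and (ii), apart from the statements concerning $\lambda=0$. If $\cS=\cS_\delta$, these follow from compactness of $R_z$. If $\cS=I$, then by Proposition \ref{prop:dual} the multiplicity of $\lambda=0$ is $\dim\ker T'<\infty$. The same proposition gives $N_0(t)=N_\infty'(k^2t)+O(1)\asymp t^2$, where $N'_\infty$ refers to the interchanged medium, which is also passive.

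Let $\mathbf{V}$ be the closed span in (iii). Then $\mathbf{V}\subset\overline{\gamma\bU}=(\ker T)^\perp$, and $\mathbf{V}\oplus\ker T$ is the closed span of all root vectors of $T$. By \eqref{kerT}, it suffices to prove that this last space is $\bY$. Let $\mathcal{E}$ and $E$ be the Riesz projections of $T$ and $-R_z$ for the same small circle about $0$. From $T\gamma_{\bU}=-\gamma_{\bU}R_z$ we have $\mathcal{E}\gamma_{\bU}=\gamma_{\bU}E$. Since $\bY=\overline{\gamma\bU}\oplus\ker T$, Proposition \ref{prop:complete} yields
\begin{equation} \label{EY}
\mathcal{E}\bY\subset\mathbf{V}\oplus\ker T.
\end{equation}
If $\cS=\cS_\delta$, then $T$ is compact, so $(I-\mathcal{E})\bY$ is spanned by finitely many root vectors, and we are done. If $\cS=I$, we apply \eqref{EY} to $T'$ as well. By Proposition \ref{prop:dual}, the Riesz subspace of $T$ for a small circle about $-1/z$ then also lies in the closed span of the root vectors of $T$. Outside the two circles, the spectrum of $T$ consists of finitely many eigenvalues of finite multiplicity, and (iii) follows.
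\end{proof}

Our second main result gives the leading term of each sequence. Part (i) applies to every nonmagnetic medium, for all $\delta>-\frac12$, and it requires nothing of $\epsilon$ beyond passivity.

\begin{theorem} \label{thm:weyl}
Let the hypotheses of Theorem \ref{thm:main} hold.
\begin{enumerate}
\item[(i)] If $\mu$ has the boundary value $\mu_\Gamma$, then the eigenvalues $\lambda_m$ with $\abs{\lambda_m}\ge1$, ordered by increasing modulus, satisfy
\begin{equation*}
\lambda_m=-\frac{1}{\mu_\Gamma}\left(\frac{4\pi m}{\abs{\Gamma}}\right)^{\frac12+\delta}(1+o(1)).
\end{equation*}
\item[(ii)] If $\cS=I$ and $\epsilon$ has the boundary value $\epsilon_\Gamma$, then the eigenvalues $\tilde\lambda_m$ with $0<\lvert\tilde\lambda_m\rvert<1$, ordered by decreasing modulus, satisfy
\begin{equation*}
\tilde\lambda_m=k^2\epsilon_\Gamma\left(\frac{\abs{\Gamma}}{4\pi m}\right)^{\frac12}(1+o(1)).
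\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pencil}(c), the pair $(\mu_\Gamma A,M)$ satisfies (H1)--(H3) with $A_0=I$. Its eigenvalues are the numbers $\mu_\Gamma\lambda$. Propositions \ref{prop:n} and \ref{prop:count} give $\abs{\mu_\Gamma\lambda_m}^p\sim4\pi m/\abs{\Gamma}$ and $\arg(-\mu_\Gamma\lambda_m)\to0$, which is (i). Part (ii) follows from (i) for the interchanged medium and Proposition \ref{prop:dual}.
\end{proof}

\section{Sharpness of the asymptotics} \label{sec_sharp}

\subsection{The remainder for a smooth boundary}

In the setting of \cite{cogar} we can say more. We use the following comparison theorem of Markus and Matsaev (cf. \cite{mm} and \cite[\S8]{markus}).

\begin{theorem} \label{thm:MM}
Let $\mathcal{L}$ be a positive self-adjoint operator with compact resolvent and counting function $n_{\mathcal{L}}$. Let $\mathcal{L}_1$ satisfy $\norm{\mathcal{L}_1g}\le C\norm{\mathcal{L}g}^\alpha\norm{g}^{1-\alpha}$ on the domain of $\mathcal{L}$, where $0\le\alpha<1$. Then for some $c>0$ the number of eigenvalues of $\mathcal{L}+\mathcal{L}_1$ of modulus at most $t$ is
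\begin{equation*}
n_{\mathcal{L}}(t)+O\bigl(n_{\mathcal{L}}(t+ct^\alpha)-n_{\mathcal{L}}(t-ct^\alpha)+1\bigr).
\end{equation*}
\end{theorem}

\begin{theorem} \label{thm:remainder}
Let $\Gamma$ be smooth, $\mu=1$, and $\cS=\cS_\delta$ with $\delta\ge0$, and suppose that $k$ is not an interior resonance. Then
\begin{equation*}
N_\infty(t)=\frac{\abs{\Gamma}}{4\pi}\,t^{\frac{2}{1+2\delta}}+O\bigl(t^{\frac{1}{1+2\delta}}\bigr).
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduce}, the map $\bu\mapsto f:=L^{-1}(\un\cdot\curl\bu)$ is an isomorphism of $\bU$ onto $H_*^{1/2}(\Gamma)$. We have $\norm{\gamma\bu}_\Gamma=\lVert L^{-\delta}f\rVert_\Gamma$ and $\bb_1(\bu)=\nabla\cH\Lambda^{-1}Lf$.

Let $\bu_1$ be the field with $\curl\bu_1=\bb_1(\bu)$ that is orthogonal to $\bZ$ in $\bL^2(B)$. Such a field can be written as $\bu_1=\curl\boldsymbol{\psi}$ with $\div\boldsymbol{\psi}=0$, $\un\times\boldsymbol{\psi}=\mathbf{0}$, and $\norm{\boldsymbol{\psi}}_{\mathbf{H}^1(B)}\le C\norm{\bu_1}_B$ (cf. \cite[Theorems 2.12 and 3.17]{abdg}). Since $\Lambda^{-1}L$ is bounded on $L_*^2(\Gamma)$ by \eqref{JK} and duality,
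\begin{equation*}
\norm{\bu_1}_B^2=(\bb_1(\bu),\boldsymbol{\psi})_B=(\Lambda^{-1}Lf,\un\cdot\boldsymbol{\psi})_\Gamma\le C\norm{f}_\Gamma\norm{\bu_1}_B.
\end{equation*}
The difference $\bu-\bu_1\in\bX_0$ satisfies $a(\bu-\bu_1,\bv)=k^2(\epsilon\bu_1,\bv)_B$ for all $\bv\in\bX_0$, and this problem is well-posed because $\bW_0=\{\mathbf{0}\}$. Hence $\norm{\bu}_B+\norm{\bb_0(\bu)}_B\le C\norm{f}_\Gamma$.

It follows that, in terms of $f$, the form $a$ is that of $L\Lambda^{-1}L$ plus a bounded operator on $L^2_*(\Gamma)$. On a smooth surface $L-\Lambda$ is a pseudodifferential operator of order zero (cf. \cite{taylor}), so $L\Lambda^{-1}L-L=L\Lambda^{-1}(L-\Lambda)$ is bounded as well. The pencil therefore takes the form $L+V+\lambda L^{-2\delta}$ with $V$ bounded on $L_*^2(\Gamma)$.

The root vectors of this pencil lie in $H^1_*(\Gamma)$, and $g=L^{-2\delta}f$ maps those at $\lambda$ bijectively onto the root vectors of $L^{1+2\delta}+VL^{2\delta}$ at $-\lambda$. Theorem \ref{thm:MM} applies with $\mathcal{L}=L^{1+2\delta}$ and $\alpha=2\delta/(1+2\delta)=1-p/2$. The sharp Weyl law for the Laplace-Beltrami operator (cf. \cite{hormander}) gives $n_{\mathcal{L}}(t)=\abs{\Gamma}t^p/(4\pi)+O(t^{p/2})$, and the result follows because $p-1+\alpha=p/2$.
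\end{proof}

\subsection{Spherically stratified media}

Let $B$ be the unit ball, $\epsilon=1$, $0<k<1$, and $\cS=\cS_\delta$, and let $\mu=\mu(r)$ be a scalar function of the radius with values in $[1,2]$. We separate variables with the fields $r^{-1}\psi(r)\curl_\Gamma Y$, where $Y$ is a spherical harmonic of degree $l\ge1$. This produces the eigenvalues $-(l(l+1))^\delta e_l$, where
\begin{equation} \label{el}
e_l:=\min_{\psi(1)=1}\int_0^1\left[\mu^{-1}\left(\psi'^2+\frac{l(l+1)}{r^2}\psi^2\right)-k^2\psi^2\right]dr.
\end{equation}
The traces of these eigenfunctions form an orthogonal basis of $\bY$, so there are no other eigenvalues. The sequence $e_l$ is positive and strictly increasing, and hence the $l$-th of these eigenvalues has multiplicity $2l+1$.

\begin{remark}
\textnormal{Let $\mu=1$. If $k$ is small, then it is not a resonance, because any $\bw\in\bW_0$ is orthogonal to $\bZ$ and so satisfies $\norm{\bw}_B\le C\norm{\curl\bw}_B=Ck\norm{\bw}_B$. By Theorem \ref{thm:weyl} we have $e_l\sim l$. Thus $N_\infty$ jumps by $2l+1$ at a point $t\sim l^{1+2\delta}$, and the remainder in Theorem \ref{thm:remainder} cannot be improved. For $\delta=-\frac12$ the eigenvalues converge to $-1$, so the range $\delta>-\frac12$ cannot be extended to its endpoint.}
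\end{remark}

Finally, we show that the two-sided bound of Theorem \ref{thm:main} cannot be replaced by an asymptotic formula, even for real coefficients.

\begin{proposition}
There is a function $\mu(r)$ with values in $\{1,2\}$ for which $t^{-2}N_\infty(t)$ has no limit when $\cS=\cS_0$.
\end{proposition}

\begin{proof}
Let $t_i:=(i!)^{-2}$. On the shell $t_{i+1}<1-r<t_i$ we set $\mu:=\mu_i$, where $\mu_i=1$ for even $i$ and $\mu_i=2$ for odd $i$. We take $l=i!\,(i+1)!$, so that $lt_i\to\infty$ and $lt_{i+1}\to0$ as $i\to\infty$.

The probability measure $(2l-1)r^{2l-2}dr$ then concentrates on the $i$-th shell, and the trial function $r^l$ gives $e_l\le(1+o(1))l/\mu_i$. For $l\ge2$, the integrand in \eqref{el} is at least $\mu^{-1}(\psi'^2+l^2\psi^2)$, so the minimizer satisfies $\int_0^1(\psi'^2+l^2\psi^2)\,dr\le Cl$. Hence $\abs{\psi(1-t_{i+1})-1}^2\le Clt_{i+1}\to0$, and $\psi(r_*)^2\le C/(lt_i)\to0$ at some point $r_*$ of the shell. Consequently,
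\begin{equation*}
e_l\ge\frac{l}{\mu_i}\int_{r_*}^{1-t_{i+1}}(\psi^2)'\,dr=(1+o(1))\frac{l}{\mu_i}.
\end{equation*}
Since $N_\infty(e_l)=l(l+2)+O(1)$, both $1$ and $4$ are limit points of $t^{-2}N_\infty(t)$.
\end{proof}

\section{Conclusion} \label{sec_conclusion}

Every passive medium in a Lipschitz domain with connected boundary has infinitely many electromagnetic Stekloff eigenvalues at every wave number, whether or not the boundary condition is modified. A projection or a smoothing operator may still be convenient for computation, but neither is needed for existence or completeness. When the coefficients have boundary values, the permeability determines the leading term of the large eigenvalues and the permittivity that of the small ones.

We have not determined the leading term when the boundary values of the coefficients are anisotropic or vary along $\Gamma$. The examples in \cite{am} suggest that a varying complex argument may lead to unusual formulas. We have also not obtained a remainder estimate for $\cS=I$, and we do not know whether the complete system of Theorem \ref{thm:main} can be arranged into a basis.

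\end{document}
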